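\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[prop]{}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{prop}

\newcommand{\riso}{\overset{\sim}{\longrightarrow}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
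\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On the transitivity of the relative duality isomorphism\\ and its compatibility with Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ and $\Y$ be smooth formal schemes over a complete discrete valuation ring of mixed characteristic, and let $f_0$ be a projective morphism of their special fibres, which need not lift. Caro proved that the direct image by $f_0$ of coherent complexes of arithmetic $\D$-modules with overconvergent singularities commutes with duality, and that it does so compatibly with Frobenius if $f_0$ is a closed immersion. We give a short proof. The independence of the local liftings and the compatibility with Frobenius both follow from the transitivity of Virrion's isomorphism, applied once to a lifting of the identity and once to a lifting of Frobenius.
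\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\V$ be a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and perfect residue field $k$ of characteristic $p$. Consider smooth formal $\V$-schemes $\X$ and $\Y$, a proper morphism $f_0\colon X\to Y$ of their special fibres, and a divisor $T$ of $Y$ whose inverse image $T_X$ is a divisor. We write $f_{0+}$ and $\DD$ for the direct image and the dual of complexes of right modules over Berthelot's rings $\D^\dag_{\X}({}^\dag T_X)_\Q$ and $\D^\dag_{\Y}({}^\dag T)_\Q$.

A lifting $f\colon\X\to\Y$ of $f_0$ gives, for each coherent complex $\M$, a relative duality isomorphism $\chi_f\colon f_+\DD\M\riso\DD f_+\M$. This is Virrion's theorem \cite{Vir04}; for nonempty $T$, see \cite[1.2.7]{Ca06}. Caro \cite[2.4.4, 2.6.3]{Ca09} extended it in two ways.

$(a)$ For a closed immersion $f_0$, liftable or not, there is a canonical isomorphism $\chi_{f_0}\colon f_{0+}\DD\M\riso\DD f_{0+}\M$. It is transitive, it equals $\chi_f$ if $f$ lifts $f_0$, and it is \emph{compatible with Frobenius}.

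$(b)$ There is also a canonical isomorphism $\chi_{f_0}$ if $f_0$ is projective or, more generally, quasi-liftable (see \ref{def-quasi}).

In both cases one obtains an adjunction between $f_{0+}$ and $f_0^!$, which in case $(a)$ is compatible with Frobenius. We reprove all of these statements (see \ref{theo-closed}, \ref{theo-frob}, \ref{coro-adj} and \ref{theo-proj}).

The proof in \cite{Ca09} follows Frobenius and the change of level through each arrow of Virrion's construction. It then builds a second trace morphism from local cohomology, compares it with Virrion's by the Berthelot--Kashiwara theorem, and passes to the limit. Abe \cite[\S4]{Ab14} later proved the compatibility with Frobenius for liftable proper morphisms. He treats the trace by coherent duality, but relies on the first part of \cite{Ca09} for the other arrows. For liftable closed immersions, an explicit construction of $\chi_f$ from the fundamental local isomorphism is given in \cite[\S4]{Ca19}. Recently Qin \cite{Qin} obtained six operations for solid arithmetic $\D$-modules without choosing liftings; he does not make a precise comparison with the operations of Abe and Caro.

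Our proof treats Frobenius as one more proper morphism. By Berthelot's descent theorem, $F_+$ is quasi-inverse to the Frobenius pull-back $F^\flat$. We check that, under this equivalence, the isomorphism $F^\flat\DD\cong\DD F^\flat$ corresponds to the relative duality isomorphism of $F$ itself. The compatibility of $\chi_u$ with Frobenius is then the transitivity of $\chi$ for the equality $F\circ u=u'\circ F$. Likewise, two local liftings of a closed immersion differ by a lifting $\alpha$ of the identity. We check that $\chi_\alpha$ is the identity, and transitivity shows that the local isomorphisms agree.

The paper has two parts. In the first we recall the liftable case, which we take as known, as does \cite{Ca09}. The facts used are listed in \ref{virrion}; none of them concerns Frobenius or the comparison of two liftings. We show that, for a closed immersion, the morphisms under study are governed by sections of a sheaf, and we make the two checks above. In the second part we deduce $(a)$ and $(b)$. We use no result of \cite{Ca09}, and we need neither local cohomology, nor the Berthelot--Kashiwara theorem, nor biduality.

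Several ingredients are borrowed. Regarding a lifting of the identity as a differential operator is the starting point of Arabia and Mebkhout \cite{AM}, and \eqref{change} is a variant of their description of its action on top forms. The plan of checking commutativity locally, and the definition of $\chi_{f_0}$ in case $(b)$ by a factorization, come from \cite{Ca09}. There two factorizations are compared in their fibre product, the projections to $\Y$ being taken smooth. We use the diagonal of $\Y$ instead, which needs no smoothness. The passage from duality to adjunction is that of \cite[IV.4.1]{Vir04}.

\section*{Conventions}

$\bullet$ Formal schemes are smooth over $\V$ and quasi-compact. Roman letters denote special fibres, $d_X$ is the dimension of $X$ (taken component by component), and $\pi$ is a uniformizer. We fix an integer $s$ and an automorphism of $\V$ lifting the $s$-th power of the Frobenius of $k$. A prime on a scheme or on a morphism denotes base change by this automorphism. The relative Frobenius $F_X\colon X\to X'$ is a homeomorphism, and we use it to identify the two spaces.

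$\bullet$ Each special fibre $X$ carries a divisor $T_X$, of which only the support matters, and each morphism $f_0\colon X\to Y$ satisfies $T_X=f_0^{-1}(T_Y)$. We abbreviate the ring $\D^\dag_{\X}({}^\dag T_X)_\Q$ of \cite[4.2.5]{Be1} to $\D_\X$. Modules are right modules unless we say otherwise. A \emph{coherent complex} is an object of $D^{\mathrm b}_{\mathrm{coh}}(\D_\X)$. Such a complex is perfect \cite{NH}.

$\bullet$ We write $\boxtimes$ for the uncompleted tensor product over $K$, and $\D_\X^{(2)}:=\D_\X\boxtimes\D_\X$. Thus a right $\D_\X^{(2)}$-module is a sheaf with two commuting right actions of $\D_\X$ that agree on $K$. As $K$ is a field, flat or injective bimodules remain so for each structure separately. Hence derived tensor products and $\R\sHom$ retain any additional module structure.

\section{Preliminaries on traces and on the relative duality isomorphism of a liftable morphism}

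\subsection{Notation and reminders}

\begin{para}[Direct image]\label{transfer}
We refer to \cite[2.1, 3.4]{Be2}, \cite[3.5, 4.3]{Be3} and \cite[1.1]{Ca06}. For $f_0\colon X\to Y$, let $\PP_{f_0}$ be the $(\D_\X,f_0^{-1}\D_\Y)$-bimodule $\D^\dag_{\X\to\Y}({}^\dag T_Y)_\Q$, so that $f_{0+}\M=\R f_{0*}(\M\otimes^\LL_{\D_\X}\PP_{f_0})$. It is glued from the bimodules $\PP_f$ of the local liftings $f$, each of which has a section $1:=1\otimes1$. In local coordinates $y_1,\dots,y_d$ on $\Y$, the gluing maps are the Taylor isomorphisms
\begin{equation}\label{taylor}
\PP_{f_1}\riso\PP_{f_2},\qquad
1\longmapsto\sum_{\underline k}(f_1^*\underline y-f_2^*\underline y)^{\underline k}\otimes\underline\partial^{[\underline k]}.
\end{equation}
The canonical maps $\PP_f\otimes^\LL f^{-1}\PP_g\to\PP_{gf}$ are associative and commute with \eqref{taylor}. They are isomorphisms if $f_0$ is a closed immersion or a relative Frobenius. If $f_0$ is a composite of closed immersions and liftable proper morphisms, then $f_{0+}$ preserves coherence, and these maps induce $g_{0+}f_{0+}\cong(g_0f_0)_+$ on coherent complexes. We treat all these isomorphisms as identifications.
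\end{para}

\begin{para}[Dual]\label{dual}
Put $\KK_\X:=\omega_\X\otimes_{\OO_\X}\D_\X[d_X]$. It has two commuting right actions of $\D_\X$ \cite[1.3]{Be2}. The \emph{first} is right multiplication. The \emph{second} is the tensor product action, for which a vector field $\theta$ sends $\eta\otimes P$ to $-L_\theta\eta\otimes P-\eta\otimes\theta P$, where $L_\theta$ is the Lie derivative. Using the transposition isomorphism \cite[1.3.3]{Be2} in the usual way, we write
\[
\DD\M=\R\sHom_{\D_\X}(\M,\KK_\X),
\]
where $\R\sHom$ is taken for the second action. To give a morphism $\NN\to\DD\M$ is the same as to give its composite $\NN\boxtimes\M\to\KK_\X$ in $D(\D_\X^{(2)})$ with the evaluation $\ev\colon\DD\M\boxtimes\M\to\KK_\X$.
\end{para}

\begin{para}[Frobenius descent]\label{descent}
We refer to \cite[2.5, 4.2]{Be2}. The bimodule $\PP_{F_X}=F^*\D_{\X'}$ is invertible, with inverse
$\G_X:=F^\flat\D_{\X'}=\sHom_{\D_{\X'}}(\PP_{F_X},\D_{\X'})$. More precisely, the action map and the evaluation map
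\[
\iota_X\colon\D_\X\to\mathcal End_{\D_{\X'}}(\PP_{F_X})=\PP_{F_X}\otimes_{\D_{\X'}}\G_X,
\qquad
\varepsilon_X\colon\G_X\otimes_{\D_\X}\PP_{F_X}\to\D_{\X'}
\]
are isomorphisms. They are the unit and the counit of an adjoint equivalence between $F_{X+}$ and $F_X^\flat=-\otimes_{\D_{\X'}}\G_X$.

Let $u_0\colon X\to Y$ be a closed immersion. Berthelot's isomorphism $\beta\colon u_{0+}F_X^\flat\riso F_Y^\flat u'_{0+}$ (\cite[3.4.4]{Be2}, for right modules) is induced by
\[
\G_X\otimes\PP_{u_0}\xrightarrow{\ \iota_Y\ }\G_X\otimes\PP_{u_0}\otimes\PP_{F_Y}\otimes\G_Y
=\G_X\otimes\PP_{F_X}\otimes\PP_{u'_0}\otimes\G_Y\xrightarrow{\ \varepsilon_X\ }\PP_{u'_0}\otimes\G_Y,
\]
where we have omitted $u_0^{-1}$. By the triangle identity for $\iota_Y$ and $\varepsilon_Y$, the following square commutes, already at the level of bimodules:
\begin{equation}\label{mate}
\vcenter{\xymatrix@R=0.6cm{
F_{Y+}u_{0+}F_X^\flat\ar@{=}[r]\ar[d]_-{\beta}&u'_{0+}F_{X+}F_X^\flat\ar[d]^-{\varepsilon_X}\\
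F_{Y+}F_Y^\flat u'_{0+}\ar[r]^-{\varepsilon_Y}&u'_{0+}.}}
\end{equation}
\end{para}

\subsection{The duality morphism attached to a trace}

The following language lets us handle $f_{0+}$ and $F^\flat$ together.

\begin{defi}\label{def-trace}
A \emph{kernel} $\Phi=(f,\PP)$ from $\X$ to $\Y$ consists of a continuous map $f\colon X\to Y$ and a $(\D_\X,f^{-1}\D_\Y)$-bimodule $\PP$ over $K$. It is \emph{closed} if $f$ is a homeomorphism onto a closed subset. A kernel defines two functors
\[
\Phi\M:=\R f_*(\M\otimes^\LL_{\D_\X}\PP),\qquad
\Phi^{(2)}\mathcal W:=\R f_*\bigl(\mathcal W\otimes^\LL_{\D_\X^{(2)}}(\PP\boxtimes\PP)\bigr),
\]
and a cup product $\cup\colon\Phi\NN\boxtimes\Phi\M\to\Phi^{(2)}(\NN\boxtimes\M)$.

A \emph{trace} for $\Phi$ is a morphism $t\colon\Phi^{(2)}\KK_\X\to\KK_\Y$ in $D(\D_\Y^{(2)})$. Its \emph{duality morphism} is the composite
\begin{equation}\label{chi-def}
\chi^t_\M\colon\ \Phi\DD\M\to\R f_*\R\sHom_{\D_\X}(\M,\KK_\X\otimes_{\D_\X}\PP)
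\to\R\sHom_{\D_\Y}(\Phi\M,\Phi^{(2)}\KK_\X)\xrightarrow{\ t\ }\DD\Phi\M .
\end{equation}
The first arrow moves $\PP$ inside $\R\sHom$, and the second is the functoriality of $\Phi$. Equivalently, $\chi^t_\M$ corresponds by \ref{dual} to the pairing
\begin{equation}\label{pairing}
\Phi\DD\M\boxtimes\Phi\M\xrightarrow{\ \cup\ }\Phi^{(2)}(\DD\M\boxtimes\M)
\xrightarrow{\Phi^{(2)}(\ev)}\Phi^{(2)}\KK_\X\xrightarrow{\ t\ }\KK_\Y .
\end{equation}
\end{defi}

\begin{para}
Let $\Phi=(f,\PP)$ be a closed kernel from $\X$ to $\Y$, and $\Psi=(g,\mathcal Q)$ a kernel from $\Y$ to $\ZZ$. Suppose that $\PP\otimes^\LL f^{-1}\mathcal Q$ is concentrated in degree $0$, as it always will be below. Then $\Psi\Phi$ and $\Psi^{(2)}\Phi^{(2)}$ are the two functors of the kernel $(gf,\PP\otimes f^{-1}\mathcal Q)$. Traces $t$ for $\Phi$ and $r$ for $\Psi$ therefore give a trace
\[
r*t:=r\circ\Psi^{(2)}(t)
\]
for $\Psi\Phi$. Similarly, for any morphisms of functors $a\colon\Phi\DD\to\DD\Phi$ and $b\colon\Psi\DD\to\DD\Psi$, with $\Phi$ closed or not, we put $(b*a)_\M:=b_{\Phi\M}\circ\Psi(a_\M)$. Both operations are associative.
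\end{para}

\begin{lemm}\label{lemm-comp}
We have $\chi^{r*t}=\chi^r*\chi^t$.
\end{lemm}

\begin{proof}
By \eqref{pairing} and the naturality of the cup product, the pairing that corresponds to $\chi^r*\chi^t$ is
\begin{align*}
r\circ\Psi^{(2)}(\ev)\circ\cup\circ(\Psi\chi^t\boxtimes1)
&=r\circ\Psi^{(2)}\bigl(\ev\circ(\chi^t\boxtimes1)\bigr)\circ\cup\\
&=r\circ\Psi^{(2)}(t)\circ\Psi^{(2)}\Phi^{(2)}(\ev)\circ\Psi^{(2)}(\cup)\circ\cup .
\end{align*}
Since $\Psi^{(2)}(\cup)\circ\cup$ is the cup product of $\Psi\Phi$, this is the pairing \eqref{pairing} of $r*t$.
\end{proof}

Morphisms in a derived category cannot in general be glued or compared locally. The next lemma says that traces can.

\begin{lemm}\label{lemm-local}
Let $\Phi=(f,\PP)$ be a closed kernel. Suppose that, locally on $Y$, it has a trace whose duality morphism is an isomorphism for $\M=\D_\X$. Then the traces for $\Phi$ over the open subsets of $Y$ form a sheaf, and a trace $t$ is determined by $\chi^t_{\D_\X}$.
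\end{lemm}

\begin{proof}
Regard sheaves on $X$ as sheaves on $Y$ by means of $f_*$. Consider the two complexes of right $\D_\X\boxtimes\D_\Y$-modules
\[
\mathcal A:=\KK_\X\otimes_{\D_\X}\PP=\omega_\X\otimes_{\OO_\X}\PP[d_X],
\qquad
\mathcal B:=\R\sHom_{\D_\Y}(\PP,\KK_\Y).
\]
As complexes of $\D_\Y$-modules they are $\Phi\DD(\D_\X)$ and $\DD\Phi(\D_\X)$. The first is concentrated in degree $-d_X$, and by hypothesis so is the second. We have $\Phi^{(2)}\KK_\X=\mathcal A\otimes^\LL_{\D_\X}\PP$, so the tensor--Hom adjunction gives
\[
\Hom_{D(\D_\Y^{(2)})}(\Phi^{(2)}\KK_\X,\KK_\Y)
=\Hom_{D(\D_\X\boxtimes\D_\Y)}(\mathcal A,\mathcal B)
=\Hom_{\D_\X\boxtimes\D_\Y}(\mathcal H^{-d_X}\mathcal A,\mathcal H^{-d_X}\mathcal B).
\]
This bijection sends $t$ to $\mathcal H^{-d_X}(\chi^t_{\D_\X})$ and commutes with restriction to open subsets. Both assertions follow.
\end{proof}

\subsection{The case of a liftable proper morphism}

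\begin{para}[Virrion's theorem]\label{virrion}
Let $f\colon\X\to\Y$ be proper. We recall the construction of $\chi_f$ from \cite{Vir04} and \cite[1.2.5--1.2.7]{Ca06}. Modulo each power of $\pi$ and at each level, Virrion defines compatible morphisms $\Tr_{f+}\colon f_+\omega_X[d_X]\to\omega_Y[d_Y]$. They are transitive in $f$, and their composite with $\R f_*\omega_X[d_X]\to f_+\omega_X[d_X]$ is Grothendieck's trace $\Tr_f$. Poles along the divisor are added by extension of scalars, which preserves these properties. For the left module $\E=\D_Y$, one composes $\Tr_{f+}\otimes\E$ with the projection isomorphism
\begin{equation}\label{proj}
f_+(\omega_X\otimes f^*\E)\riso f_+(\omega_X)\otimes\E,
\quad\text{induced by}\quad
(\eta\otimes f^*e)\otimes1\longmapsto(\eta\otimes1)\otimes e .
\end{equation}
In the limit, after composing with the map from the ordinary to the completed tensor product, this gives a trace in the sense of \ref{def-trace},
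\[
t_f\colon f_+^{(2)}\KK_\X=f_+(\omega_\X\otimes\PP_f)[d_X]\longrightarrow\KK_\Y .
\]
It commutes with restriction to open subsets of $\Y$. The relative duality morphism is the composite \eqref{chi-def} for this trace, that is, $\chi_f=\chi^{t_f}$. We use the following three facts.
\begin{enumerate}
\item[(V1)] The morphism $\chi_f$ is an isomorphism on coherent complexes (\cite{Vir04}, \cite[1.2.7]{Ca06}).
\item[(V2)] If $g\colon\Y\to\ZZ$ is proper, then $\chi_{gf}=\chi_g*\chi_f$ on coherent complexes (see \cite[3.5.7]{Be3}). With or without poles, this is a formal consequence of the transitivity of $\Tr_{f+}$ and of \eqref{proj}.
\item[(V3)] If $f$ is finite and flat, then $t_f$ sends $[\eta]:=(\eta\otimes1)\otimes(1\boxtimes1)$ to $\Tr_f(\eta)\otimes1$, for every section $\eta$ of $f_*\omega_\X$. This is \eqref{proj} with $e=1$, followed by the relation between $\Tr_{f+}$ and $\Tr_f$.
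\end{enumerate}
\end{para}

\begin{coro}\label{coro-trans}
Let $f$ and $g$ be composable proper morphisms of formal schemes. Suppose that $f_0$ is a closed immersion or a relative Frobenius, and that $gf$ is injective. Then $t_{gf}=t_g*t_f$.
\end{coro}

\begin{proof}
By (V2) and \ref{lemm-comp}, the two traces have the same duality morphism on coherent complexes. By (V1), Lemma \ref{lemm-local} applies to the closed kernel $(gf)_+$.
\end{proof}

\subsection{The case of a lifting of Frobenius or of the identity}

\begin{para}\label{frob-dual}
A local lifting $F\colon\X\to\X'$ of $F_X$ is finite and flat. It gives $\PP_{F_X}=\OO_\X\otimes_{\OO_{\X'}}\D_{\X'}$ and $F^\flat\M'=\sHom_{\OO_{\X'}}(\OO_\X,\M')$. In these terms, Berthelot's isomorphism \cite[2.4.2, 2.4.5]{Be2} for a left module $\E'$ reads
\[
\mu_{\E'}\colon\omega_\X\otimes F^*\E'\riso F^\flat(\omega_{\X'}\otimes\E'),
\qquad
\eta\otimes(1\otimes e)\longmapsto\bigl(c\mapsto\Tr_F(c\eta)\otimes e\bigr).
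\]
Composing $\omega_\X\otimes\iota_X$ with $\mu_{\G_X}$ gives a globally defined isomorphism $\nu_X\colon\KK_\X\riso(F_X^\flat)^{(2)}\KK_{\X'}$. Its inverse $n_X$ is a trace for the closed kernel $F_X^\flat$. Virrion's isomorphism $F_X^\flat\DD\riso\DD F_X^\flat$ \cite[II.3.2]{Vir00} is by definition the composite \eqref{chi-def} for this trace, that is, $\chi^{n_X}$.
\end{para}

\begin{lemm}\label{lemm-frob}
Let $F\colon\X\to\X'$ lift $F_X$, and identify $F_+F^\flat$ with the identity kernel by $\varepsilon_X$. Then $t_F*n_X=\id_{\KK_{\X'}}$. In particular, $t_F$ is an isomorphism.
\end{lemm}

\begin{proof}
We must show that $t_F=(\varepsilon_X\boxtimes\varepsilon_X)\circ F_+^{(2)}(\nu_X)$. Up to the shift, these are morphisms of sheaves. Their source $F_+^{(2)}\KK_\X$ is generated over $\D_{\X'}^{(2)}$ by the sections $(\eta\otimes1)\otimes(b\boxtimes c)=[bc\eta]$, with $b,c\in\OO_\X$. So it suffices to compare them on $[\eta]$.

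Let $(a_j)$ be a local basis of $\OO_\X$ over $\OO_{\X'}$, with dual basis $(a_j^\vee)$. Then $\iota_X(1)=\sum_ja_j\otimes1\otimes a_j^\vee$. View the sections of $(F^\flat)^{(2)}\KK_{\X'}$ as $\OO_{\X'}$-bilinear maps $\OO_\X\times\OO_\X\to\KK_{\X'}$. We find
\begin{equation}\label{nu}
\nu_X(\eta\otimes1)(b,c)=\sum_j\Tr_F(ca_j\eta)\otimes a_j^\vee(b)=\Tr_F(bc\eta)\otimes1 .
\end{equation}
Thus the second morphism sends $[\eta]$ to $\nu_X(\eta\otimes1)(1,1)=\Tr_F(\eta)\otimes1$. By (V3), so does $t_F$.
\end{proof}

\begin{lemm}\label{lemm-id}
Let $\alpha\colon\Y\to\Y$ lift $\id_Y$, and identify $\alpha_+$ with the identity kernel by \eqref{taylor}. Then $t_\alpha=\id_{\KK_\Y}$.
\end{lemm}

\begin{proof}
The assertion is local. Choose coordinates, write $\alpha^*y_j=y_j+\pi h_j$, and put
\[
\eta:=dy_1\wedge\dots\wedge dy_d,\qquad
\rho_\lambda:=\sum_{\underline k}\lambda^{|\underline k|}(\pi\underline h)^{\underline k}\,\underline\partial^{[\underline k]},\qquad
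\eta_\lambda:=d(\rho_\lambda y_1)\wedge\dots\wedge d(\rho_\lambda y_d),
\]
where $\lambda$ is a formal parameter. The form $\eta_\lambda$ is a polynomial in $\lambda$, with $\eta_0=\eta$ and $\eta_1=\alpha^*\eta$. For large $m$, the coefficients of $\rho_\lambda$ lie in $\widehat\D^{(m)}_\Y$ and tend to $0$ there, so $\rho_1$ is defined.

The isomorphism \eqref{taylor} sends $1\in\PP_\alpha$ to $\rho_1$. Since $\alpha$ is an automorphism, $\Tr_\alpha(\eta_1)=\eta$. By (V3), $t_\alpha$ therefore sends $(\eta_1\otimes1)\cdot(\rho_1\boxtimes\rho_1)$ to the generator $\eta\otimes1$ of $\KK_\Y$. Both actions on $\omega_\Y\otimes\widehat\D^{(m)}_\Y$ are $\pi$-adically continuous, so it is enough to prove the identity of formal power series
\begin{equation}\label{change}
(\eta_\lambda\otimes1)\cdot(\rho_\lambda\boxtimes\rho_\lambda)=\eta\otimes1
\end{equation}
and then to set $\lambda=1$.

Write a dot for $d/d\lambda$. By the Leibniz rule, $\rho_\lambda$ is a ring automorphism of $\OO_{\Y,\Q}[[\lambda]]$. Hence $\theta:=\dot\rho_\lambda\rho_\lambda^{-1}$ is a power series of vector fields, and $\dot\eta_\lambda=L_\theta\eta_\lambda$. The derivative of the left side of \eqref{change} is thus
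\[
\bigl(L_\theta\eta_\lambda\otimes1+(\eta_\lambda\otimes1)\cdot(\theta\boxtimes1+1\boxtimes\theta)\bigr)\cdot(\rho_\lambda\boxtimes\rho_\lambda).
\]
By \ref{dual}, $(\eta_\lambda\otimes1)\cdot(\theta\boxtimes1+1\boxtimes\theta)=-L_\theta\eta_\lambda\otimes1$, so this derivative is zero. As $K$ has characteristic $0$, the series equals its constant term $\eta\otimes1$.
\end{proof}

\section{Relative duality isomorphism: the non-liftable case}

\subsection{Construction in the case of a closed immersion}

\begin{lemm}\label{lemm-lift}
Let $u\colon\X\to\Y$ be a closed immersion, and let $w\colon\X\to\ZZ$ and $a_0\colon Y\to Z$ satisfy $a_0u_0=w_0$. Locally on $\Y$, there is a lifting $a$ of $a_0$ such that $au=w$.
\end{lemm}

\begin{proof}
We may assume that $\Y$ is affine and that $\ZZ$ has \'etale coordinates $z_j$. Choose any lifting $b$ of $a_0$. Since $u^*$ is surjective, we can write $w^*z_j-u^*b^*z_j=\pi u^*h_j$. Let $a$ be the lifting of $a_0$ with $a^*z_j=b^*z_j+\pi h_j$. Then $au$ and $w$ agree modulo $\pi$ and on the coordinates, so they are equal.
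\end{proof}

\begin{theo}\label{theo-closed}
Let $u_0\colon X\to Y$ be a closed immersion.
\begin{enumerate}
\item There is a unique trace $t_{u_0}$ for $u_{0+}$ that restricts to $t_u$ for every lifting $u$ of $u_0$ over an open subset of $\Y$. For every coherent complex $\M$, its duality morphism is an isomorphism
\[
\chi_{u_0}\colon u_{0+}\DD\M\riso\DD u_{0+}\M ,
\]
functorial in $\M$. If $u$ is a global lifting, then $\chi_{u_0}=\chi_u$.
\item If $v_0\colon Y\to Z$ is a closed immersion, then $\chi_{v_0u_0}=\chi_{v_0}*\chi_{u_0}$.
\item If $g\colon\Y\to\ZZ$ is proper and $g_0u_0$ is a closed immersion, then $\chi_{g_0u_0}=\chi_g*\chi_{u_0}$.
\end{enumerate}
\end{theo}

\begin{proof}
1) Over an affine open subset of $\Y$, the morphism $u_0$ lifts, and every lifting is a closed immersion. By (V1) and \ref{lemm-local}, the traces for $u_{0+}$ form a sheaf. Let $u$ and $w$ be two local liftings. By \ref{lemm-lift}, we have locally $w=\alpha u$ with $\alpha$ a lifting of $\id_Y$. Then \ref{coro-trans} and \ref{lemm-id} give
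\[
t_w=t_\alpha*t_u=t_u .
\]
The identification of $\PP_w$ with $\PP_u$ used here is \eqref{taylor}, because the Taylor isomorphisms commute with composition. Hence the $t_u$ glue. That $\chi_{u_0}$ is an isomorphism can be checked locally, where it is (V1).

2) and 3) By \ref{lemm-comp}, it suffices to prove the corresponding equalities of traces. By \ref{lemm-local}, we may assume that $\ZZ$ is affine. Then $\X$ is affine, so $u_0$ lifts. In case 2), $\Y$ is affine too, so $v_0$ lifts. We conclude by \ref{coro-trans}.
\end{proof}

\subsection{Compatibility with Frobenius in the case of a closed immersion}

\begin{theo}\label{theo-frob}
Let $u_0\colon X\to Y$ be a closed immersion and $\M'$ a coherent complex on $\X'$. The square
\begin{equation}\label{frob-square}
\vcenter{\xymatrix@R=0.6cm@C=1.8cm{
u_{0+}\DD F_X^\flat\M'\ar[r]^-{\chi_{u_0}}\ar[d]_-{\sim}&\DD u_{0+}F_X^\flat\M'\ar[d]^-{\sim}\\
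F_Y^\flat u'_{0+}\DD\M'\ar[r]^-{F_Y^\flat(\chi_{u'_0})}&F_Y^\flat\DD u'_{0+}\M'}}
\end{equation}
commutes. Its vertical arrows are formed from the Frobenius isomorphisms of Berthelot (\ref{descent}) and Virrion (\ref{frob-dual}).
\end{theo}

\begin{proof}
Identify the kernels $u_{0+}F_X^\flat$ and $F_Y^\flat u'_{0+}$ by $\beta$. The square then says that $\chi_{u_0}*\chi^{n_X}=\chi^{n_Y}*\chi_{u'_0}$. By \ref{lemm-comp}, it is enough to show that
\begin{equation}\label{frob-traces}
t_{u_0}*n_X=n_Y*t_{u'_0}.
\end{equation}
The duality morphism of the left side is an isomorphism on coherent complexes, so this equality is local on $Y$ by \ref{lemm-local}. We may therefore choose liftings $u$, $u'$, $F_\X$ of $u_0$, $u'_0$, $F_X$. By \ref{lemm-lift}, we may also choose a lifting $F_\Y$ of $F_Y$ with $F_\Y u=u'F_\X$. Corollary \ref{coro-trans} and Lemma \ref{lemm-frob} now give
\[
t_{F_\Y}*t_u*n_X\;=\;t_{u'}*t_{F_\X}*n_X\;=\;t_{u'}\;=\;t_{F_\Y}*n_Y*t_{u'} .
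\]
By \eqref{mate}, the identification of the two outer kernels made in this chain is the one induced by $\beta$. Finally, $F_{Y+}^{(2)}$ is an equivalence and $t_{F_\Y}$ is an isomorphism, so the map $t\mapsto t_{F_\Y}*t$ is injective. This proves \eqref{frob-traces}.
\end{proof}

\subsection{The adjunction isomorphism and its compatibility with Frobenius}

\begin{para}\label{adj}
Let $f_0\colon X\to Y$ be equipped with an isomorphism $\chi\colon f_{0+}\DD\riso\DD f_{0+}$ on coherent complexes. Let $\M$ and $\NN$ be coherent complexes on $\X$ and $\Y$. Write $\NN=\KK_\Y\otimes_{\D_\Y}\E$, where $\E$ is a perfect complex of left modules and the tensor product uses the first action. Then $f_0^!\NN=\KK_\X\otimes_{\D_\X}\PP_{f_0}\otimes^\LL f_0^{-1}\E$. As $\M$ and $\E$ are perfect, we obtain
\[
\R f_{0*}\R\sHom_{\D_\X}(\M,f_0^!\NN)\cong(f_{0+}\DD\M)\otimes^\LL_{\D_\Y}\E
\xrightarrow[\sim]{\ \chi\otimes\E\ }(\DD f_{0+}\M)\otimes^\LL_{\D_\Y}\E\cong\R\sHom_{\D_\Y}(f_{0+}\M,\NN).
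\]
Applying $H^0\R\Gamma(Y,-)$ gives the adjunction isomorphism
\begin{equation}\label{adj-iso}
\Hom_{D(\D_\X)}(\M,f_0^!\NN)\riso\Hom_{D(\D_\Y)}(f_{0+}\M,\NN).
\end{equation}
\end{para}

\begin{coro}\label{coro-adj}
Let $u_0$ be a closed immersion, and let $\M'$, $\NN'$ be coherent complexes on $\X'$, $\Y'$. Modulo the canonical isomorphisms $u_{0+}F^\flat\cong F^\flat u'_{0+}$ and $u_0^!F^\flat\cong F^\flat u_0^{\prime\,!}$, the functor $F^\flat$ carries the adjunction \eqref{adj-iso} for $(\M',\NN')$ to the one for $(F^\flat\M',F^\flat\NN')$.
\end{coro}

\begin{proof}
By \eqref{chi-def}, the map \eqref{adj-iso} sends $\phi$ to $c_\NN\circ u_{0+}(\phi)$, where $c_\NN:=t_{u_0}\otimes\E\colon u_{0+}u_0^!\NN\to\NN$. So it suffices to compare $c_{F^\flat\NN'}$ with $F^\flat(c_{\NN'})$.

Write $\NN'=\KK_{\Y'}\otimes\E'$ and put $\E:=F^*\E'$. Formula \eqref{nu} with $b=1$ shows that, modulo $\varepsilon_Y$, the map $n_Y\otimes\E$ is the isomorphism $\mu_{\E'}^{-1}\colon F^\flat\NN'\riso\KK_\Y\otimes\E$. In the same way, modulo $\varepsilon_X$, the map $n_X\otimes(\PP_{u_0}\otimes^\LL u_0^{-1}\E)$ is the canonical isomorphism $\gamma\colon F^\flat u_0^{\prime\,!}\NN'\riso u_0^!F^\flat\NN'$. Now tensor \eqref{frob-traces} with $\E$ over the first action. By \eqref{mate}, the result is $c_{F^\flat\NN'}\circ u_{0+}(\gamma)=F^\flat(c_{\NN'})\circ\beta$, as required.
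\end{proof}

\subsection{Construction in the case of a projective morphism}

\begin{defi}\label{def-quasi}
Let $\X$ and $\Y$ be smooth formal $\V$-schemes. Following \cite[2.6.2]{Ca09}, we call a proper morphism $f_0\colon X\to Y$ \emph{quasi-liftable} if $f_0=g_0u_0$ for some proper morphism $g\colon\ZZ\to\Y$ of smooth formal schemes and some closed immersion $u_0\colon X\to Z$.

This holds if $f_0$ is projective, meaning that it factors through a closed immersion into some $\mathbb P^n_Y$. It also holds if $X$ admits an immersion into a smooth proper formal scheme $\mathfrak P$: take $\ZZ=\mathfrak P\times\Y$. We always discard the components of $\ZZ$ that do not meet $X$, so that $g_0^{-1}(T_Y)$ is a divisor.
\end{defi}

\begin{theo}\label{theo-proj}
Let $f_0\colon X\to Y$ be proper and quasi-liftable, for instance projective. Let $T$ be a divisor of $Y$ such that $f_0^{-1}(T)$ is a divisor of $X$.
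\begin{enumerate}
\item The isomorphism
\[
\chi_{f_0}:=\chi_g*\chi_{u_0}\colon\ f_{0+}\DD\M\riso\DD f_{0+}\M ,
\]
functorial in the coherent complex $\M$, does not depend on the factorization $f_0=g_0u_0$. If $f$ lifts $f_0$, then $\chi_{f_0}=\chi_f$.
\item For coherent complexes $\M$ on $\X$ and $\NN$ on $\Y$, there is a canonical adjunction isomorphism
\[
\Hom_{D(\D_\Y)}(f_{0+}\M,\NN)\cong\Hom_{D(\D_\X)}(\M,f_0^!\NN).
\]
\end{enumerate}
\end{theo}

\begin{proof}
1) By (V1) and \ref{theo-closed}, $\chi_g*\chi_{u_0}$ is an isomorphism. Consider two factorizations, given by closed immersions $u_i\colon X\to Z_i$ and proper morphisms $g_i\colon\ZZ_i\to\Y$ for $i=1,2$. Let $\Delta\colon\Y\to\Y\times\Y$ be the diagonal. (If $\Y$ is not separated, replace $\Y\times\Y$ by an open subset in which $\Delta$ is closed, and the products below by its inverse images.) We give $Y\times Y$ the divisor $T\times Y$. Its inverse image is a divisor in each term of the commutative diagram
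\[
\xymatrix@R=0.7cm@C=1.5cm{
X\ar[r]^-{u_1}\ar[d]_-{w=(u_1,u_2)}&Z_1\ar[r]^-{g_1}\ar[d]^-{\Gamma=(1,g_1)}&Y\ar[d]^-{\Delta}\\
Z_1\times Z_2\ar[r]^-{1\times g_2}&Z_1\times Y\ar[r]^-{g_1\times1}&Y\times Y.}
\]
The vertical arrows are closed immersions. The right square and the bottom row are reductions of diagrams of proper morphisms of formal schemes. We apply (V2) to the right square, then \ref{theo-closed} to the left square, then (V2) to the bottom row:
\[
\chi_\Delta*\chi_{g_1}*\chi_{u_1}
=\chi_{g_1\times1}*\chi_\Gamma*\chi_{u_1}
=\chi_{g_1\times1}*\chi_{1\times g_2}*\chi_w
=\chi_{g_1\times g_2}*\chi_w .
\]
Passing through $Y\times Z_2$ instead gives the same value for $\chi_\Delta*\chi_{g_2}*\chi_{u_2}$. Since $\chi_\Delta$ is an isomorphism, it follows that
\[
\Delta_+(\chi_{g_1}*\chi_{u_1})=\Delta_+(\chi_{g_2}*\chi_{u_2}).
\]
The functor $\Delta_+$ is faithful on coherent complexes, because $\mathrm{pr}_{1+}\Delta_+\cong\id$. Hence $\chi_{g_1}*\chi_{u_1}=\chi_{g_2}*\chi_{u_2}$. If $f$ lifts $f_0$, the factorization with $u_0=\id_X$ and $g=f$ gives $\chi_{f_0}=\chi_f$.

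2) Apply \ref{adj} to $\chi_{f_0}$.
\end{proof}

\end{document}
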